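# Holomorphic extension from the support of $(i\partial\bar\partial\varphi)^{n-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a connected Stein manifold of dimension $n\ge2$, and let $\varphi_1,\dots,\varphi_{n-1}$ be locally bounded plurisubharmonic exhaustions of $X$. We prove that the support of $i\partial\bar\partial\varphi_1\wedge\dots\wedge i\partial\bar\partial\varphi_{n-1}$ is connected, and that $X$ is the envelope of holomorphy of each of its connected neighborhoods. The case of one smooth function on a hyperconvex domain answers a question of Tiba. The number $n-1$ of factors is optimal.

## 1. Introduction

We write $dd^c=i\partial\bar\partial$ and abbreviate plurisubharmonic to psh. A *psh exhaustion* of a connected complex manifold $X$ is a non-constant psh function $\varphi$ such that $\{\varphi<r\}\Subset X$ for every $r<\sup_X\varphi$. The supremum may be finite or infinite. By the maximum principle, every compact set lies in one of these sublevel sets.

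### Known results

Let $\Omega\subset\mathbb C^n$ be a bounded domain with a smooth negative psh function $\varphi$ tending to $0$ at $\partial\Omega$.

* Tiba [T1] proved, for $n\ge4$, that holomorphic functions on a connected neighborhood of $\operatorname{supp}(dd^c\varphi)^{n-3}$ extend to $\Omega$. He asked whether this holds with the exponent $n-1$.
* Lee and Nagata [LN] obtained the exponent $n-2$, for $n\ge3$. To our knowledge this is the best exponent previously known. For merely continuous $\varphi$ they obtained the exponent $1$, again for $n\geq 3$.
* Tiba [T2] treated arbitrary psh exhaustions $\varphi_1,\dots,\varphi_k$ of a Stein manifold, with $k\le n-2$. He proved extension from the set $\bigcap_j\operatorname{supp}dd^c\varphi_j$, and vanishing of its cohomology with values in a vector bundle in degrees $0<q<n-k-1$. For locally bounded functions, this set contains the support of $dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_k$ and is in general larger.

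### New results

Wedge products are taken in the sense of Bedford and Taylor.

**Theorem A.** *Let $X$ be a connected Stein manifold of dimension $n\ge2$. Let $1\le k\le n-1$, let $\varphi_1,\dots,\varphi_k$ be locally bounded psh exhaustions of $X$, and put*
$$S=\operatorname{supp}\,(dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_k).$$

1. *$S$ is non-empty and connected.*
2. *Let $Y$ be a connected Stein manifold and $\pi:Y\to X$ a local biholomorphism. If $\pi$ has a continuous section over an open neighborhood of $S$, then $\pi$ is biholomorphic.*
3. *$X$ is the envelope of holomorphy of every connected open neighborhood of $S$. In particular, every germ of a holomorphic function along $S$ extends uniquely to $X$.*

Taking $X=\Omega$ and all $\varphi_j$ equal answers Tiba's question, even without continuity of $\varphi$.

**Corollary 1.** *Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a bounded hyperconvex domain. Let $\varphi<0$ be a locally bounded psh function on $\Omega$ tending to $0$ at $\partial\Omega$. Then $\operatorname{supp}(dd^c\varphi)^{n-1}$ is connected, and every holomorphic function on a connected open neighborhood of it extends to $\Omega$.*

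Section 6 shows that extension fails with the exponent $n$. It also fails for the union of the Shilov boundaries of the sublevel sets of $\varphi$, which motivated Tiba's question.

Theorem A has two further consequences.

**Corollary 2.** *In Theorem A, let $V$ be a connected open neighborhood of $S$. Then meromorphic functions on $V$ extend meromorphically to $X$, and holomorphic sections over $V$ of any holomorphic vector bundle on $X$ extend holomorphically to $X$.*

**Corollary 3.** *Let $T_1,\dots,T_k$, $1\le k\le n-1$, be non-zero closed positive $(1,1)$-currents on $\mathbb P^n$ with locally bounded potentials. Then $\operatorname{supp}(T_1\wedge\dots\wedge T_k)$ is connected, and every meromorphic function on a connected open neighborhood of it is rational.*

For example, let $T$ be the Green current of a holomorphic endomorphism of $\mathbb P^n$ of degree at least $2$. Then the Julia sets $\operatorname{supp}T^k$ are connected for all $k\le n-1$. Compare [FS] for $2k\le n$.

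As a complement, we gain one degree in the cohomological theorem of [T2], reaching the range left open there. For a closed set $A$, put $H^q(A,E)=\varinjlim_{V\supset A}H^q(V,E)$, where $V$ runs over open sets.

**Theorem B.** *Let $X$ be a connected Stein manifold of dimension $n\geq2$, and $E$ a holomorphic vector bundle on $X$. Let $\varphi_1,\dots,\varphi_k$, $1\le k\le n-1$, be psh exhaustions, not necessarily locally bounded, and put $A=\bigcap_j\operatorname{supp}dd^c\varphi_j$. Then $H^0(X,E)\to H^0(A,E)$ is bijective, and $H^q(A,E)=0$ for $0<q<n-k$.*

The main result is Theorem A. The proof of Theorem B is independent of it and uses only classical tools.

### Method

The papers [T1, LN, T2] rely on $L^2$ estimates for $\bar\partial$. Our proof of Theorem A instead rests on a connectedness statement, Proposition 6. To prove it, we replace the factors of the wedge product, one at a time, by a fixed Kähler form. Each replacement uses a linear Dirichlet problem and Alexandrov's inequality for mixed discriminants. Extension then follows by applying Proposition 6 on the envelope of holomorphy.

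Two known ideas lie behind this. One is the proof, by the Hodge index theorem, that an ample divisor on a surface is connected. The other is the factor-by-factor replacement in Błocki's uniqueness proof [B].

## 2. Tools and notation

The proof of Theorem A uses the following standard results.

**(F1)** [BT]; see also [D, Ch. III]. For locally bounded psh functions $u_j$, the current $dd^cu_1\wedge\dots\wedge dd^cu_p$ is closed and positive. It is symmetric and additive in the $u_j$, and has no mass on pluripolar sets. If psh functions $u_j^\nu$ decrease to $u_j$, the corresponding products converge weakly. In particular, their masses on each compact set are bounded.

**(F2)** [FN, Theorem 5.5]. On a Stein manifold, every psh function is the limit of a decreasing sequence of smooth strictly psh functions.

**(F3)** Alexandrov's inequality [A]; see also [Ti]. Let $\omega,\alpha_1,\dots,\alpha_{n-2}$ be positive definite $(1,1)$-forms at a point, and let $\Theta=\alpha_1\wedge\dots\wedge\alpha_{n-2}$. If $\eta$ is a real $(1,1)$-form with $\eta\wedge\omega\wedge\Theta=0$, then $\eta^2\wedge\Theta\le0$.

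**(F4)** [DG, R]. Let $V$ be a domain in a Stein manifold $X$. Its envelope of holomorphy is a connected Stein manifold $Y$, with a local biholomorphism $\pi:Y\to X$ and a holomorphic section $\sigma:V\to Y$, such that $\sigma^*:\mathcal O(Y)\to\mathcal O(V)$ is bijective.

We also recall that a positive current has the same support as its trace measure.

For real functions $a,b$, set
$$\langle a,b\rangle=\operatorname{Re}\,(i\partial a\wedge\bar\partial b),\qquad \langle a\rangle=\langle a,a\rangle\ge0 .$$
The real $(1,1)$-form $\langle a,b\rangle$ is symmetric in $a$ and $b$.

Let $D$ be a relatively compact open set with smooth boundary in an $n$-dimensional complex manifold. Let $P$ be a smooth closed real $(n-1,n-1)$-form on $\overline D$. For $a,b\in C^\infty(\overline D)$ with $a=0$ on $\partial D$, Stokes' theorem gives
$$\int_D a\,dd^cb\wedge P=-\int_D\langle a,b\rangle\wedge P. \tag{1}$$
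Since $\langle ab\rangle=a^2\langle b\rangle+\langle ab^2,a\rangle$, it follows that
$$\int_D\langle ab\rangle\wedge P=\int_Da^2\langle b\rangle\wedge P-\int_D ab^2\,dd^ca\wedge P. \tag{2}$$

We need a standard Hardy-type inequality.

**Lemma 4.** *Let $P$ be a product of $n-1$ Kähler forms on $\overline D$. Let $v\in C^\infty(\overline D)$ be psh, and let $h\in C^\infty(\overline D)$ be real and vanish on $\partial D$. Then*
$$\int_Dh^2\,dd^cv\wedge P\le e^{\operatorname{osc}_Dv}\int_D\langle h\rangle\wedge P .$$

*Proof.* Apply (1) with $a=h^2$ and $b=e^v$:
$$\int_D h^2e^v\big(dd^cv+\langle v\rangle\big)\wedge P=-2\int_D he^v\langle h,v\rangle\wedge P\le\int_D e^v\big(h^2\langle v\rangle+\langle h\rangle\big)\wedge P.$$
Cancel the common term and bound $e^v$ above and below. ∎

## 3. Replacing one factor

Let $Y$ be a Stein manifold of dimension $n\ge2$. Fix a smooth strictly psh function $\psi$ on $Y$, and put $\omega=dd^c\psi$.

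The next lemma is the key step. It says that a function with small energy for $dd^cu\wedge\Theta$ is close to a function with small energy for $\omega\wedge\Theta$. No lower bound for $dd^cu$ or $\Theta$ enters the estimates.

**Lemma 5.** *Let $u$ be a smooth strictly psh function on $Y$ such that $0$ is a regular value and $\emptyset\ne D=\{u<0\}\Subset Y$. Let $\Theta$ be a product of $n-2$ Kähler forms on $Y$, with $\Theta=1$ if $n=2$. Let $\chi:\overline D\to[0,1]$ be smooth, and put*
$$T=dd^cu\wedge\Theta,\qquad R=\omega\wedge\Theta,\qquad I=\int_Du^2\langle\chi\rangle\wedge T,\qquad C_0=e^{\operatorname{osc}_D\psi}.$$
*Then there is a smooth function $g:\overline D\to[0,1]$ such that*
$$\int_Du^2(\chi-g)^2\,\omega\wedge T\le C_0I, \tag{3}$$
$$\int_Du^2\langle g\rangle\wedge R\le\Big(C_0I\int_D\omega\wedge T\Big)^{1/2}. \tag{4}$$

*Proof.* The operator $Lw=(dd^cw\wedge R)/\omega^n$ is elliptic on $\overline D$, with smooth coefficients and no zeroth-order term. Hence there is $w\in C^\infty(\overline D)$ with
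$$dd^cw\wedge R=\chi\,dd^cu\wedge R\ \text{ in }D,\qquad w=0\ \text{ on }\partial D. \tag{5}$$
Since $0\le Lw\le Lu$, the maximum principle gives $u\le w\le0$. Since $du\neq0$ on $\partial D$, the function $g=w/u$ is smooth on $\overline D$. It takes values in $[0,1]$.

Put $\eta=\chi\,dd^cu-dd^cw$. By (5), $\eta\wedge\omega\wedge\Theta=0$. So $\eta^2\wedge\Theta\le0$ by (F3).

We expand $\int_D(-u)\eta^2\wedge\Theta$. By (2) and (1) respectively,
$$\int_D(-u)\chi^2(dd^cu)^2\wedge\Theta=\int_D\langle u\chi\rangle\wedge T-I,$$
$$\int_D(-u)\chi\,dd^cw\wedge dd^cu\wedge\Theta=\int_D\langle u\chi,w\rangle\wedge T.$$
Both $u$ and $w$ vanish on $\partial D$. Applying (1) twice with $P=dd^cw\wedge\Theta$, and then once with $P=T$, we get
$$\int_D(-u)(dd^cw)^2\wedge\Theta=\int_D(-w)\,dd^cu\wedge dd^cw\wedge\Theta=\int_D\langle w\rangle\wedge T.$$
These three identities give
$$\int_D\langle u\chi-w\rangle\wedge T-I=\int_D(-u)\,\eta^2\wedge\Theta\le0 .$$
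Now (3) follows from Lemma 4 with $h=u\chi-w=u(\chi-g)$, $v=\psi$ and $P=T$.

To prove (4), note that (1) and (5) give
$$\int_D\langle ug\rangle\wedge R=\int_D(-w)\,dd^cw\wedge R=-\int_Dug\chi\,dd^cu\wedge R.$$
Compare this with (2) for $a=u$, $b=g$, $P=R$. Since $dd^cu\wedge R=\omega\wedge T$, we obtain
$$\int_Du^2\langle g\rangle\wedge R=\int_Dg\cdot u(g-\chi)\,\omega\wedge T.$$
As $0\le g\le1$, the Cauchy–Schwarz inequality and (3) give (4). ∎

## 4. The connectedness statement

In Sections 4 and 5 we write $m=n-1$.

**Proposition 6.** *Let $Y$ be a Stein manifold of dimension $n\ge2$. Let $u_1,\dots,u_m$ be locally bounded psh functions on $Y$ such that the sets $D_j=\{u_j<0\}$ satisfy*
$$\emptyset\neq D_m\Subset D_{m-1}\Subset\dots\Subset D_1\Subset Y .$$
*Put $T=dd^cu_1\wedge\dots\wedge dd^cu_m$. Let $\chi:Y\to[0,1]$ be a smooth function with*
$$\operatorname{supp}d\chi\cap\operatorname{supp}T\cap\overline{D_1}=\emptyset .$$
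*Then $\chi$ is constant on $W\cap\operatorname{supp}T$ for each connected component $W$ of $D_m$.*

*Proof.* Fix $\omega=dd^c\psi$ as in Section 3. Constants $C$ below do not depend on the index $\nu$.

**Step 1: regularization.** By (F2), choose smooth strictly psh functions $v_j^\nu\downarrow u_j$. By Sard's theorem, choose $c_j^\nu\in(0,1/\nu)$ such that $0$ is a regular value of $u_j^\nu=v_j^\nu+c_j^\nu$. Put $D_j^\nu=\{u_j^\nu<0\}\subset D_j$. These functions have two properties.

(a) The $u_j^\nu$ are uniformly bounded on $\overline{D_1}$.

(b) For each compact $K\subset D_j$ there is $\delta>0$ such that $u_j^\nu\le-\delta$ on $K$ for all large $\nu$.

For (b), choose $\delta>0$ with $\max_Ku_j<-2\delta$, which is possible by upper semicontinuity. The open sets $\{v_j^\nu<-2\delta\}$ increase and cover $K$, so one of them contains $K$.

By (b), after discarding finitely many $\nu$, all $D_j^\nu$ are non-empty and $\overline{D_{j+1}}\subset D_j^\nu$ for $1\le j<m$. Define
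$$T_j^\nu=\omega^j\wedge dd^cu_{j+1}^\nu\wedge\dots\wedge dd^cu_m^\nu\qquad(0\le j\le m),$$
$$\Theta_j^\nu=\omega^{j-1}\wedge dd^cu_{j+1}^\nu\wedge\dots\wedge dd^cu_m^\nu\qquad(1\le j\le m).$$
Then $T_m^\nu=\omega^{n-1}$, and
$$T_{j-1}^\nu=dd^cu_j^\nu\wedge\Theta_j^\nu,\qquad T_j^\nu=\omega\wedge\Theta_j^\nu,\qquad \omega\wedge T_{j-1}^\nu=dd^cu_j^\nu\wedge T_j^\nu. \tag{6}$$
By (F1), $T_0^\nu\to T$ weakly, and $\int_{\overline{D_1}}\omega\wedge T_j^\nu\le C$ for all $j$.

**Step 2: replacing all the factors.** Put $\chi_0^\nu=\chi$. For $j=1,\dots,m$ in turn, let $\chi_j^\nu:\overline{D_j^\nu}\to[0,1]$ be the function $g$ given by Lemma 5 for the data $u_j^\nu$, $\Theta_j^\nu$, $\chi_{j-1}^\nu$. The corresponding energy is
$$I_j^\nu=\int_{D_j^\nu}(u_j^\nu)^2\langle\chi_{j-1}^\nu\rangle\wedge T_{j-1}^\nu .$$

The compact set $K_0=\operatorname{supp}d\chi\cap\overline{D_1}$ does not meet $\operatorname{supp}T$. By (a) and weak convergence,
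$$I_1^\nu\le C\int_{K_0}\omega\wedge T_0^\nu\to0 .$$

Suppose that $I_j^\nu\to0$. By (3), (4), (b) and the mass bound, every compact $K\subset D_j$ satisfies
$$\int_K(\chi_j^\nu-\chi_{j-1}^\nu)^2\,\omega\wedge T_{j-1}^\nu\to0, \tag{7}$$
$$\int_K\langle\chi_j^\nu\rangle\wedge T_j^\nu\to0. \tag{8}$$
If $j<m$, then (a) and (8) with $K=\overline{D_{j+1}}$ give $I_{j+1}^\nu\to0$. By induction, (7) and (8) hold for all $1\le j\le m$.

**Step 3: the limit is constant.** For $j=m$, (8) says that $d\chi_m^\nu\to0$ in $L^2_{\rm loc}(W)$ for the fixed metric $\omega$. Also $0\le\chi_m^\nu\le1$. By Rellich's theorem and a diagonal argument, a subsequence of $\chi_m^\nu$ converges in $L^2_{\rm loc}(W)$. The limit has zero differential and $W$ is connected, so the limit is a constant $c$. We pass to this subsequence.

**Step 4: returning to $T$.** We prove by descending induction on $j=m,\dots,0$ that
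$$\int_K(\chi_j^\nu-c)^2\,\omega\wedge T_j^\nu\to0\qquad\text{for every compact }K\subset W. \tag{9}$$
The case $j=m$ is Step 3.

Assume (9) for some $j\ge1$. Given $K$, choose $\rho\in C_c^\infty(W)$ with $\rho=1$ on $K$, and put $K'=\operatorname{supp}\rho$. For large $\nu$ we have $K'\subset D_j^\nu$. Apply Lemma 4 on $D_j^\nu$ with $h=\rho(\chi_j^\nu-c)$, $v=u_j^\nu$ and $P=T_j^\nu$. Using (6), (a) and $\langle\rho\rangle\le C\omega$, we get
$$\begin{aligned}
\int_K(\chi_j^\nu-c)^2\,\omega\wedge T_{j-1}^\nu
&\le C\int_{K'}\big\langle\rho(\chi_j^\nu-c)\big\rangle\wedge T_j^\nu\\
&\le C\int_{K'}\langle\chi_j^\nu\rangle\wedge T_j^\nu+C\int_{K'}(\chi_j^\nu-c)^2\,\omega\wedge T_j^\nu .
\end{aligned}$$
The right side tends to $0$ by (8) and the induction hypothesis. Together with (7), this proves (9) for $j-1$.

Finally, (9) for $j=0$ and weak convergence give $\int\rho^2(\chi-c)^2\,\omega\wedge T=0$ for every real $\rho\in C_c^\infty(W)$. Since $\chi$ is continuous, $\chi=c$ on $W\cap\operatorname{supp}T$. ∎

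## 5. Proof of Theorem A and its corollaries

Let $\tau\ge0$ be a smooth proper strictly psh function on $X$, and put $\beta=dd^c\tau$. If $k<m$, set $\varphi_{k+1}=\dots=\varphi_m=\tau$. This does not change the trace measure of the product with respect to $\beta$, so it does not change $S$. We may therefore assume $k=m$. Write $T=dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_m$.

For any open set $G\Subset X$, we can choose $r_m,r_{m-1},\dots,r_1$ in this order, with $r_j<\sup\varphi_j$, so that the sets $\Omega_j=\{\varphi_j<r_j\}$ satisfy
$$G\subset\Omega_m\Subset\Omega_{m-1}\Subset\dots\Subset\Omega_1\Subset X. \tag{10}$$

### Part 1

We first show that $T\neq0$. For $1\le j\le n$, put
$$P_j=dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_{j-1}\wedge\beta^{n-j}.$$
Then $P_1\neq0$ and $P_n=T$. Suppose that $P_j\ne0$ for some $j\le m$.

Choose an open set $B\Subset X$ with $\int_B\beta\wedge P_j>0$, and numbers $r<r'<\sup\varphi_j$ with $B\subset\{\varphi_j<r\}$. Choose $\theta\in C_c^\infty(X)$ with $\theta\geq0$ and $\theta=1$ near the closure of $\{\varphi_j<r'\}$. Take $\varepsilon>0$ such that $r+\varepsilon\tau<r'$ on $\operatorname{supp}\theta$.

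The function $\varphi'=\max(\varphi_j,r+\varepsilon\tau)$ equals $\varphi_j$ on $\operatorname{supp}dd^c\theta$, and equals $r+\varepsilon\tau$ on $B$. Integration by parts gives
$$\int\theta\,\beta\wedge P_{j+1}=\int\theta\,dd^c\varphi_j\wedge P_j=\int\theta\,dd^c\varphi'\wedge P_j\ge\varepsilon\int_B\beta\wedge P_j>0.$$
So $P_{j+1}\neq0$. By induction, $S\ne\emptyset$.

Now suppose that $S$ is the disjoint union of non-empty closed sets $S_0$ and $S_1$. Choose a smooth $\chi:X\to[0,1]$ equal to $0$ near $S_0$ and to $1$ near $S_1$. Choose a connected open set $G\Subset X$ meeting both sets, and $r_j$ as in (10). Proposition 6 with $u_j=\varphi_j-r_j$ shows that $\chi$ is constant on $G\cap S$, a contradiction. So $S$ is connected.

### Part 2

Let $\sigma:V\to Y$ be a continuous section over an open set $V\supset S$. It is a biholomorphism onto an open subset of $Y$. Choose a smooth $\chi:X\to[0,1]$ with $\chi=1$ near $S$ and $\operatorname{supp}\chi\subset V$.

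The set $Z=\sigma(\operatorname{supp}\chi)$ is closed in $Y$. Indeed, if $x_i\in\operatorname{supp}\chi$ and $\sigma(x_i)\to y$, then $x_i\to\pi(y)\in\operatorname{supp}\chi$, so $y=\sigma(\pi(y))$. Hence the function
$$\tilde\chi=\chi\circ\pi\ \text{ on }\sigma(V),\qquad\tilde\chi=0\ \text{ on }Y\setminus Z$$
is well defined and smooth on $Y$. It satisfies $\operatorname{supp}d\tilde\chi\subset Z\setminus\pi^{-1}(S)$.

Fix $x_0\in S$ and put $y_0=\sigma(x_0)$. Let $G\Subset X$ be a connected open set containing $x_0$. Let $\tilde G$ be the component of $\pi^{-1}(G)$ containing $y_0$. We claim that $\pi:\tilde G\to G$ is biholomorphic.

**Potentials on $Y$.** Choose $r_j$ as in (10). The set
$$K=Z\cap\pi^{-1}(\overline{\Omega_1})=\sigma(\operatorname{supp}\chi\cap\overline{\Omega_1})$$
is compact and contains $y_0$. Since $Y$ is Stein, it has a smooth strictly psh function $\psi$ such that all sets $\{\psi\le t\}$ are compact and $\psi<0$ on $K$. For constants $\varepsilon_j>0$, put
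$$u_j=(\varphi_j-r_j)\circ\pi+\varepsilon_j\max(\psi,0),\qquad D_j=\{u_j<0\}\subset\pi^{-1}(\Omega_j).$$
The function $\varphi_j$ is bounded below on $\Omega_j$. So $\psi$ is bounded above on $D_j$, and $D_j\Subset Y$.

Take $\varepsilon_m=1$, and choose $\varepsilon_{m-1},\dots,\varepsilon_1$ successively as follows. By (10), the function $(\varphi_{j-1}-r_{j-1})\circ\pi$ has a negative maximum on the compact set $\overline{D_j}\subset\pi^{-1}(\overline{\Omega_j})$. So $u_{j-1}<0$ on $\overline{D_j}$ if $\varepsilon_{j-1}$ is small. We obtain
$$y_0\in D_m\Subset\dots\Subset D_1\Subset Y.$$

By (F1), the current $\tilde T=dd^cu_1\wedge\dots\wedge dd^cu_m$ has these properties:

* $\tilde T\ge\pi^*T$ on $Y$, with equality on $\{\psi<0\}$;
* $\tilde T\ge\varepsilon_1\cdots\varepsilon_m(dd^c\psi)^m$ on $\{\psi>0\}$.

In particular,
$$\pi^{-1}(S)\cup\{\psi>0\}\subset\operatorname{supp}\tilde T. \tag{11}$$

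**Applying Proposition 6.** We have $\operatorname{supp}d\tilde\chi\cap\overline{D_1}\subset K\setminus\pi^{-1}(S)$. This set does not meet $\operatorname{supp}\tilde T$, because $\tilde T=\pi^*T$ near $K$. So Proposition 6 applies.

Let $W$ be the component of $D_m$ containing $y_0$. Since $y_0\in\operatorname{supp}\tilde T$ and $\tilde\chi(y_0)=1$, we get $\tilde\chi=1$ on $W\cap\operatorname{supp}\tilde T$. Therefore
$$W\cap\operatorname{supp}\tilde T\subset K\subset\{\psi<0\}. \tag{12}$$
By (11) and (12), $W$ does not meet $\{\psi>0\}$. So $\psi\le0$ on $\overline W$.

**Proof of the claim.** If $y\in\tilde G\cap\overline W$, then $u_m(y)=\varphi_m(\pi(y))-r_m<0$. Thus $y\in D_m\cap\overline W=W$. So $\tilde G\cap W$ is non-empty, open and closed in $\tilde G$. It follows that $\tilde G\subset W\Subset Y$.

The set $\tilde G$ is closed in $\pi^{-1}(G)$ and relatively compact in $Y$. Hence $\pi:\tilde G\to G$ is proper, and is therefore a finite covering. By (11) and (12), any point of $\tilde G$ over $x_0$ lies in $K\subset\sigma(V)$, and so equals $y_0$. The covering thus has one sheet, which proves the claim.

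**Conclusion.** Exhaust $X$ by an increasing sequence of such sets $G$. The inverse maps $G\to\tilde G$ are compatible, and define a holomorphic section $s:X\to Y$. Its image is open. It is also closed, being equal to $\{y:s(\pi(y))=y\}$. Since $Y$ is connected, $s(X)=Y$, and $\pi$ is biholomorphic.

### Part 3

Apply Part 2 to the envelope of holomorphy in (F4). This gives the first assertion. By Part 1, every germ along $S$ is represented on a non-empty connected neighborhood of $S$. So it extends to $X$, and the extension is unique by the identity theorem. This proves Theorem A. ∎

**Proof of Corollary 2.** A meromorphic function on a domain in a Stein manifold extends meromorphically to the envelope of holomorphy [KS]. Every holomorphic vector bundle on $X$ is a direct summand of a trivial bundle, so the statement for sections follows from the one for functions. ∎

**Proof of Corollary 3.** Let $S$ be the support and $H$ any hyperplane. On $\mathbb P^n\setminus H=\mathbb C^n$ we have $T_j=dd^c\varphi_j$, where $\varphi_j=c_j\log(1+|z|^2)+O(1)$ and $c_j>0$. By Theorem A, $S\setminus H$ is non-empty and connected. By (F1), the product has no mass on $H$. So $S$ is the closure of $S\setminus H$, and is connected.

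Let $f$ be meromorphic on a connected open set $V\supset S$. Then $V\setminus H$ is connected, so $f$ extends to $\mathbb P^n\setminus H$ by Corollary 2. The extensions for different $H$ agree by the identity theorem. Thus $f$ extends meromorphically to $\mathbb P^n$, and is rational. ∎

## 6. Sharpness

**The exponent $n$ fails in every dimension $n\ge2$.** Let $\kappa\ge0$ be a smooth convex function on $\mathbb R$ that vanishes on $[-1,1]$ and tends to $+\infty$ at $\pm\infty$. For $(z_1,z')\in\mathbb C^*\times\mathbb C^{n-1}$, put
$$\varphi=\kappa(\log|z_1|)+|z'|^2-1,\qquad\Omega=\{\varphi<0\}.$$
Then $\Omega$ is a bounded hyperconvex domain, and $\varphi$ is a smooth negative psh exhaustion of it.

Let $F=\{z\in\Omega:|\log|z_1||\ge1\}$. On $\Omega\setminus F$, the function $\varphi$ depends only on the $n-1$ variables $z'$. So $F$ contains the supports of both
$$(dd^c\varphi)^n\qquad\text{and}\qquad i\partial\varphi\wedge\bar\partial\varphi\wedge(dd^c\varphi)^{n-1}.$$
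The set $F$ also contains the Shilov boundary of every sublevel set $\{\varphi\le r\}$, $r<0$. This follows from the maximum principle on the annuli $\{|\log|z_1||\le1\}\times\{z'\}$, on which $\varphi$ is constant.

However, $V=\Omega\setminus\{z_1=1\}$ is a connected open neighborhood of $F$, and $1/(z_1-1)$ does not extend from $V$ to $\Omega$.

**The exhaustion hypothesis cannot be dropped for even one factor.** On $\mathbb C^n$, take $\varphi_1=\max(\log|z_1|,0)$ and $\varphi_j=|z|^2$ for $j\geq2$. Then $S=\{|z_1|=1\}$, and $1/z_1$ does not extend.

## 7. Proof of Theorem B

For an open set $U\subset X$, let $\mathcal E_U$ be the sheaf $\mathcal O(E)|_U$ extended by zero to $X$. The Dolbeault resolution, extended by zero, is a fine resolution of $\mathcal E_U$. So for open $\Omega\subset X$, the group $H^q(\Omega,\mathcal E_U)$ is the $\bar\partial$-cohomology of smooth $E$-valued $(0,q)$-forms on $\Omega$ whose support in $\Omega$ is contained in $U$.

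Put $U_j=X\setminus\operatorname{supp}dd^c\varphi_j$. We prove by induction on $k$ that
$$H^q(X,\mathcal E_{U_1\cup\dots\cup U_k})=0\qquad(0\le q\le n-k). \tag{13}$$
Theorem B then follows from Cartan's Theorem B and the long exact sequence of
$$0\to\mathcal E_{X\setminus A}\to\mathcal O(E)\to\mathcal O(E)|_A\to0.$$

**The case $k=1$.** Write $\varphi=\varphi_1$ and $U=U_1$. The function $\varphi$ is pluriharmonic on $U$.

It is well known that $U$ is Stein, for the following reason. If a Hartogs figure in a coordinate ball lies in $U$, then $\varphi$ extends from it to a pluriharmonic function $h$ on the associated polydisc. The psh function $\varphi-h$ vanishes on the Hartogs figure. By the maximum principle it is at most $0$ on the polydisc, and hence identically $0$. So $U$ is locally pseudoconvex, and is Stein by [DG].

Choose $r_l\uparrow\sup\varphi$ such that the sets $\Omega_l=\{\varphi<r_l\}$ satisfy $\Omega_l\Subset\Omega_{l+1}$. We claim that the restriction map
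$$H^q(\Omega_{l+2},\mathcal E_U)\to H^q(\Omega_l,\mathcal E_U) \tag{14}$$
is zero for $0\le q\le n-1$.

The set $U'=\{z\in U:-\varphi(z)<-r_l\}$ is a sublevel set of a smooth psh function on $U$. It is therefore Stein and Runge in $U$. By Serre duality [S], the groups $H^p_c(U',E)$ and $H^p_c(U,E)$ vanish for $p<n$. For $p=n$, the natural map between them is the transpose of the restriction
$$H^0(U,K_X\otimes E^*)\to H^0(U',K_X\otimes E^*),$$
which has dense image. So $H^p_c(U',E)\to H^p_c(U,E)$ is injective for all $p\le n$.

Let $\alpha$ represent a class in $H^q(\Omega_{l+2},\mathcal E_U)$. Choose $\theta\in C^\infty(\mathbb R)$ equal to $1$ near $(-\infty,r_l]$ and to $0$ on $[r_{l+1},\infty)$. Then $\alpha'=\theta(\varphi)\alpha$ is smooth with compact support in $U$, and $\bar\partial\alpha'$ has compact support in $U'$. By the injectivity just proved, $\bar\partial\alpha'=\bar\partial\gamma$ for some smooth form $\gamma$ with compact support in $U'$.

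Since $H^q_c(U,E)=0$, we have $\alpha'-\gamma=\bar\partial\xi$ with $\xi$ compactly supported in $U$. For $q=0$ this means $\alpha'-\gamma=0$. On $\Omega_l$ we have $\alpha'-\gamma=\alpha$. So the map (14) is zero.

For $q\le n-1$, both outer terms therefore vanish in the Milnor exact sequence
$$0\to{\varprojlim}^1H^{q-1}(\Omega_l,\mathcal E_U)\to H^q(X,\mathcal E_U)\to\varprojlim H^q(\Omega_l,\mathcal E_U)\to0.$$
This proves (13) for $k=1$.

**The inductive step.** As in [T2], we use the Mayer–Vietoris sequence. Put $U=U_1\cup\dots\cup U_{k-1}$. Each $\varphi_j+\varphi_k$ is a psh exhaustion, and
$$U\cap U_k=\bigcup_{j<k}\big(X\setminus\operatorname{supp}dd^c(\varphi_j+\varphi_k)\big).$$
By induction, the sheaves $\mathcal E_U$, $\mathcal E_{U_k}$ and $\mathcal E_{U\cap U_k}$ have no cohomology in degrees at most $n-k+1$. The exact sequence
$$0\to\mathcal E_{U\cap U_k}\to\mathcal E_U\oplus\mathcal E_{U_k}\to\mathcal E_{U\cup U_k}\to0$$
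now gives (13). ∎

## References

[A] A. D. Alexandrov, *Zur Theorie der gemischten Volumina von konvexen Körpern IV*, Mat. Sbornik 3 (1938), 227–251.

[B] Z. Błocki, *Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003), 1697–1701.

[BT] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[D] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[DG] F. Docquier and H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[FN] J. E. Fornæss and R. Narasimhan, *The Levi problem on complex spaces with singularities*, Math. Ann. 248 (1980), 47–72.

[FS] J. E. Fornæss and N. Sibony, *Oka's inequality for currents and applications*, Math. Ann. 301 (1995), 399–419.

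[KS] J. Kajiwara and E. Sakai, *Generalization of Levi–Oka's theorem concerning meromorphic functions*, Nagoya Math. J. 29 (1967), 75–84.

[LN] S. Lee and Y. Nagata, *An extension theorem of holomorphic functions on hyperconvex domains*, Proc. Amer. Math. Soc. 148 (2020), 325–331; arXiv:1811.06438.

[R] H. Rossi, *On envelopes of holomorphy*, Comm. Pure Appl. Math. 16 (1963), 9–17.

[S] J.-P. Serre, *Un théorème de dualité*, Comment. Math. Helv. 29 (1955), 9–26.

[T1] Y. Tiba, *The extension of holomorphic functions on a non-pluriharmonic locus*, J. Math. Sci. Univ. Tokyo 30 (2023), 107–123; arXiv:1706.01441.

[T2] Y. Tiba, *Cohomology of vector bundles and non-pluriharmonic loci*, arXiv:1904.04437.

[Ti] V. A. Timorin, *Mixed Hodge–Riemann bilinear relations in a linear context*, Funct. Anal. Appl. 32 (1998), 268–272.
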